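\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bC}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Geodesics between energy minimizers]
{A short proof of strict convexity of the Mabuchi functional
between energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Long Li proved that a $C^{1,1}$-geodesic joining two non-degenerate minimizers
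of the Mabuchi functional is generated by a holomorphic vector field.
We give a proof in two short steps. Moving one endpoint in the slope inequality
shows that the initial velocity has holomorphic gradient. The maximum principle
then identifies the geodesic with the flow of this gradient.
Uniqueness of constant scalar curvature K\"ahler metrics is not used,
and comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. Write
$$\omega_\vp:=\omega+i\ddbar\vp,\qquad f_\vp:=\omega_\vp^n/\omega^n,\qquad
\cH:=\{\vp\in C^\infty(X);\ \omega_\vp>0\}.$$
A continuous function $\vp$ is a \emph{$C^{1,1}$ potential} if $\omega_\vp$ is a positive
current with bounded coefficients; we do not need a bound on the real Hessian.
It is \emph{non-degenerate} if $f_\vp$ is bounded below almost everywhere by a positive
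constant. It is an \emph{energy minimizer} if $\cM(\vp)\le\cM(\psi)$ for all $\psi\in\cH$,
where $\cM$ is the Mabuchi functional.

Let $\Sigma:=\{\tau=t+is;\ 0\le t\le1\}$, and let $\pi$ be the projection from
$X\times\bC$ to $X$. A \emph{$C^{1,1}$-geodesic} from $\vp_0$ to $\vp_1$ is a current
$\cG=\pi^*\omega+i\ddbar\Phi$ with bounded coefficients, where
$\Phi(x,\tau)=\vp_t(x)$ is continuous on $X\times\Sigma$ and, in the interior,
$$\cG\ge0,\qquad \cG^{n+1}=0.$$

For the Ding functional of a Fano manifold, Berndtsson \cite{Bo} established both
convexity along geodesics and \emph{strict} convexity: the functional is linear only
along geodesics that come from holomorphic vector fields. For $\cM$, convexity is due to
Berman--Berndtsson \cite{BB}, with a second proof by Chen--Li--P\u aun \cite{CLP}.
Strict convexity is a separate problem, since $\cG$ may be degenerate and
non-smooth. Indeed it can fail when an endpoint is degenerate, by an example of
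Berman \cite{Ber}. The main theorem of Long Li \cite{Li} (Theorems 1.3 and 4.1 in the
2017 preprint) says that it holds between non-degenerate minimizers.

\begin{theorem}[Li]\label{main}
Let $\cG$ be a $C^{1,1}$-geodesic whose endpoints $\vp_0,\vp_1$ are non-degenerate
$C^{1,1}$ energy minimizers. Then $\cG$ is generated by a holomorphic vector field.
More precisely, $\Phi$ is smooth, and there is a holomorphic vector field $V$ on $X$,
with flow $F_\tau$, such that $\partial_\tau+V$ spans the kernel of $\cG$ and
$$F_t^*\omega_{\vp_t}=\omega_{\vp_0},\qquad 0\le t\le 1 .$$
Each $\omega_{\vp_t}$ is a constant scalar curvature K\"ahler (cscK) metric.
\end{theorem}

Li's proof goes through the regularity of the whole geodesic. A truncation of $\cM$ and
a $W^{1,2}$ estimate from the weak K\"ahler--Ricci flow make every fiber non-degenerate.
Each fiber is then shown to be smooth, and regularity in $t$ comes from \cite{CFH} or from
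the linearized cscK equation. A later proof \cite{Li2} uses $\ep$-geodesics.
The shortest earlier route known to us is to prove that the endpoints are smooth
\cite{HZ} and then invoke the uniqueness of cscK metrics \cite{BB,CPZ}.
As laid out in \cite[Section 3]{BB2}, this takes a second, strictly convex functional,
the reductivity and polar decomposition of the reduced automorphism group, a minimization
over the orbit, and the construction of exact or approximate critical points of the
perturbed energy.

Our proof also starts from the convexity of $\cM$ and the smoothness of the two endpoints.
All the remaining steps are replaced by two observations.
\begin{enumerate}
\item A geodesic aimed at the minimizer $\vp_1$ leaves any starting point with
non-positive $\cM$-slope. Starting from $\vp_0\pm\ep v$ and letting $\ep\to0$, we find
that $\dot\vp_0$ is a weak solution of a \emph{linear} elliptic equation with
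\emph{smooth} coefficients, the Lichnerowicz equation of $\omega_{\vp_0}$. This produces $V$.
\item Pulling $\cG$ back by the flow of $V$ gives a solution $W$ of the homogeneous
Monge--Amp\`ere equation with zero Cauchy data. Comparing $W(x,\tau)$ with
$W(x,\tau+\ep ce^{-N\tau})$, where $|c|=1$ and $N$ is large, shows that $W=0$.
\end{enumerate}
No positivity or higher regularity has to be established on the fibers $0<t<1$.

The closest precedent for (1) is the uniqueness proof in \cite{BB}. It also moves the
endpoints and linearizes the slope inequality, but for the perturbed functional and in
specially constructed directions. The precedents for (2) are discussed in
Section \ref{remarks}. Section \ref{prelim} collects standard material, and Section
\ref{proof} contains the new argument. The smoothness of the endpoints is a theorem of
He--Zeng \cite{HZ}. We prove it in the Appendix, by their method, so that no regularity
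or uniqueness theorem for minimizers is assumed.

\section{The $C^{1,1}$-geodesics}\label{prelim}

\subsection{The maximum principle}
Let $S=\{a\le t\le b\}\subset\bC$ be a strip. Call a bounded continuous function $U$ on
$X\times S$ a \emph{subsolution} if $\pi^*\omega+i\ddbar U\ge0$ in the interior, and a
\emph{solution} if moreover $(\pi^*\omega+i\ddbar U)^{n+1}=0$ there.
These functions are allowed to depend on $s$.

\begin{lemma}\label{max}
If $U$ is a subsolution and $W$ is a solution, then
$$\sup_{X\times S}(U-W)=\sup_{X\times\partial S}(U-W).$$
\end{lemma}

\begin{proof}
We use the comparison principle of Bedford--Taylor \cite{BT}: if two plurisubharmonic
functions on a ball are continuous up to the boundary, and the second has zero
Monge--Amp\`ere measure, then the first minus the second attains its maximum on the boundary.

For $0<\delta<1$ put $U_\delta:=(1-\delta)U+\delta(2t^2-s^2)$. Then
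$\pi^*\omega+i\ddbar U_\delta$ dominates a K\"ahler form, and $U_\delta-W$ attains its
maximum at some point $p$. Suppose $p$ is interior, and take coordinates $z$ centered at
$p$ and a local potential $h$ of $\pi^*\omega$. For small $c>0$, the function
$h+U_\delta-c|z|^2$ is plurisubharmonic near $p$, and its difference with $h+W$ has a strict
maximum at $p$. This contradicts the comparison principle.
So $p\in X\times\partial S$, and we let $\delta\to0$.
\end{proof}

By Chen's theorem \cite{Ch} (see also \cite{Bl}), any two points of $\cH$ are joined by a
$C^{1,1}$-geodesic, which is unique by Lemma \ref{max}. Its potential has bounded Laplacian
and smooth boundary values, so it is $C^1$ on $X\times[0,1]$. In particular
$(\vp_t-\vp_0)/t\to\dot\vp_0$ uniformly as $t\to0$. Since $\cG\ge0$, the function
$\vp_t(x)$ is convex in $t$.

\subsection{The Mabuchi functional}
For $\vp\in\cH$ let $R_\vp:=\tr_{\omega_\vp}\Ric\omega_\vp$ be the scalar curvature,
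and let $\underline R$ be its average. On $C^{1,1}$ potentials one sets
\begin{align*}
\cE(\vp)&:=\frac1{n+1}\sum_{j=0}^n\int_X\vp\,\omega_\vp^j\wedge\omega^{n-j},\\
\cM(\vp)&:=\underline R\,\cE(\vp)
-\sum_{j=0}^{n-1}\int_X\vp\,\Ric\omega\wedge\omega_\vp^j\wedge\omega^{n-1-j}
+\int_X f_\vp\log f_\vp\;\omega^n .
\end{align*}
On $\cH$, the differential of $\cM$ is $v\mapsto\int_Xv(\underline R-R_\vp)\omega_\vp^n$.

Along a $C^{1,1}$-geodesic $\cE$ is affine, because $i\ddbar_\tau\cE(\vp_t)$ is the fiber
integral of $\cG^{n+1}/(n+1)$. The convexity theorem \cite[Theorem 1.1]{BB} states that
\emph{$\cM(\vp_t)$ is convex on $[0,1]$ along the $C^{1,1}$-geodesic joining any two
points of $\cH$}. We use these facts only through the following known consequence
\cite{BB}.

\begin{lemma}\label{slopes}
The $C^{1,1}$-geodesic joining $\vp_0,\vp_1\in\cH$ satisfies
\begin{align}
\cE(\vp_1)-\cE(\vp_0)&=\int_X\dot\vp_0\,\omega_{\vp_0}^n,\label{slopeE}\\
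\cM(\vp_1)-\cM(\vp_0)&\ge\int_X\dot\vp_0\,(\underline R-R_{\vp_0})\,\omega_{\vp_0}^n.
\label{slopeM}
\end{align}
\end{lemma}

\begin{proof}
Put
$$A_t:=\frac1{n+1}\sum_{j=0}^n\omega_{\vp_t}^j\wedge\omega_{\vp_0}^{n-j},\qquad
B_t:=\sum_{j=0}^{n-1}\omega_{\vp_t}^j\wedge\omega_{\vp_0}^{n-1-j}.$$
Jensen's inequality gives
$\int_Xf_{\vp_t}\log f_{\vp_t}\,\omega^n\ge\int_X\log f_{\vp_0}\,\omega_{\vp_t}^n$.
Integrating by parts and using $\Ric\omega_{\vp_0}=\Ric\omega-i\ddbar\log f_{\vp_0}$, we get
\begin{align*}
\cE(\vp_t)-\cE(\vp_0)&=\int_X(\vp_t-\vp_0)A_t,\\
\cM(\vp_t)-\cM(\vp_0)&\ge\int_X(\vp_t-\vp_0)
\big(\underline R\,A_t-\Ric\omega_{\vp_0}\wedge B_t\big).
\end{align*}
As $t\to0$ we have $\vp_t\to\vp_0$ uniformly, so the bounded forms $A_t$ and $B_t$ converge
weakly to $\omega_{\vp_0}^n$ and $n\,\omega_{\vp_0}^{n-1}$. Divide by $t$, let $t\to0$,
and use that $\cE$ is affine and $\cM$ is convex.
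\end{proof}

Finally, suppose that $\omega=i\sum g_{j\bar k}dz^j\wedge d\bar z^k$ is cscK. Put
$\nabla^{1,0}v:=\sum g^{j\bar k}v_{\bar k}\,\partial_j$ and $\cD v:=\dbar\nabla^{1,0}v$.
The Lichnerowicz operator $L:=\cD^*\cD$ is then real, self-adjoint and elliptic, and for
each smooth real function $v$ we have, uniformly on $X$,
\begin{equation}\label{lich}
\underline R-R_{\ep v}=\ep Lv+O(\ep^2);
\end{equation}
see \cite[Section 4.1]{Sz}.

\section{Energy minimizers and holomorphic vector fields}\label{proof}

Let $\cG$ be as in Theorem \ref{main}. By Proposition \ref{smooth} in the Appendix,
$\vp_0$ and $\vp_1$ lie in $\cH$. Taking $\omega_{\vp_0}$ as the reference form leaves $\cG$
unchanged and changes $\cM$ on $\cH$ by a constant, so we assume $\vp_0=0$.
Then $\omega$ is cscK, since $0$ is a critical point of $\cM$. We write
$$u:=\dot\vp_0\in C^0(X).$$

\subsection{The initial velocity}

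\begin{prop}\label{velocity}
The function $u$ is smooth, and $\nabla^{1,0}u$ is holomorphic.
\end{prop}

\begin{proof}
Fix a smooth real function $v$ with $|v|\le1$. For small $\ep>0$, let $\vp^\ep_t$ be the
geodesic from $\ep v\in\cH$ to $\vp_1$, and let $u_\ep$ be its initial velocity.

We first check that $u_\ep\to u$ in $L^1$. Lemma \ref{max} gives
$\vp_t^\ep\le\vp_t+\ep$, so by convexity in $t$,
$$u_\ep\le\frac{\vp^\ep_t-\ep v}{t}\le\frac{\vp_t}{t}+\frac{2\ep}{t}.$$
Taking $t=\sqrt\ep$, we get $u_\ep\le u+\delta_\ep$ with constants $\delta_\ep\to0$.
By \eqref{slopeE}, applied to both geodesics,
$$\int_X(u+\delta_\ep-u_\ep)\,\omega_{\ep v}^n
=\int_X(u+\delta_\ep)\,\omega_{\ep v}^n-\cE(\vp_1)+\cE(\ep v)\longrightarrow0 .$$
The integrand on the left is non-negative, so $u_\ep\to u$ in $L^1$.

Since $\vp_1$ is a minimizer, \eqref{slopeM} and \eqref{lich} give
\begin{align*}
0\ \ge\ \cM(\vp_1)-\cM(\ep v)
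&\ \ge\ \int_Xu_\ep\,(\underline R-R_{\ep v})\,\omega_{\ep v}^n\\
&\ =\ \ep\int_Xu\,Lv\;\omega^n+o(\ep).
\end{align*}
Thus $\int_Xu\,Lv\,\omega^n\le0$. The same holds for $-v$, so $Lu=0$ in the sense of
distributions. By ellipticity $u$ is smooth, and
$\int_X|\cD u|^2\omega^n=\int_Xu\,Lu\,\omega^n=0$.
\end{proof}

\subsection{Time direction}
To pass from $t=0$ to the whole geodesic, we use the following unique continuation property.

\begin{lemma}\label{continuation}
Let $W$ be a $C^1$ solution on $X\times\Sigma$. Suppose that $\partial_\tau W$ is bounded
and tends to $0$ uniformly as $t\to0$. Then $W$ is independent of $\tau$.
\end{lemma}

\begin{proof}
Let $m(r)$ be the supremum of $|\partial_\tau W|$ over $X\times\{0\le t\le r\}$.
Fix $N>0$ and $c\in\bC$ with $|c|=1$. For $0<\ep<1/2$, the holomorphic map
$\tau\mapsto\tau+\ep ce^{-N\tau}$ sends the strip $S=\{\ep\le t\le1-\ep\}$ into the
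interior of $\Sigma$. Hence
$$U(x,\tau):=W(x,\tau+\ep ce^{-N\tau})$$
is a subsolution on $X\times S$. By the mean value theorem, $U-W$ is at most
$2\ep\,m(2\ep)$ on $\{t=\ep\}$, and at most $2\ep\,m(1)e^{-N(1-\ep)}$ on $\{t=1-\ep\}$.
Lemma \ref{max} gives
$$\frac{U-W}{2\ep}\le m(2\ep)+m(1)e^{-N(1-\ep)}\qquad\text{on }X\times S.$$
Letting $\ep\to0$, we obtain $\re(ce^{-N\tau}\partial_\tau W)\le m(1)e^{-N}$ for $0<t<1$.
As $c$ is arbitrary, this says
$$|\partial_\tau W|\le m(1)\,e^{-N(1-t)}.$$
Letting $N\to\infty$ gives $\partial_\tau W=0$. Since $W$ is real, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{velocity}, the vector field $V:=-\frac12\nabla^{1,0}u$ is holomorphic.
It satisfies $\iota_V\omega=-\frac i2\dbar u$. Its flow is a holomorphic map
$F:X\times\bC\to X$, $F(x,\tau)=F_\tau(x)$, with $F_0=\mathrm{id}$ and
$\partial_\tau F=V\circ F$.

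We begin with a classical computation (compare \cite{Ma}). The function
$\partial_\tau(u\circ F)=(Vu)\circ F$ is real, because
$Vu=-\frac12\sum g^{j\bar k}u_ju_{\bar k}$. So $u\circ F$ does not depend on $s$, and
$$\rho(x,\tau):=\int_0^tu(F_r(x))\,dr$$
satisfies $\partial_\tau\rho=\frac12u\circ F$. Therefore
$$\iota_{\partial_\tau}(F^*\omega+i\ddbar\rho)
=-\tfrac i2\dbar(u\circ F)+i\dbar(\partial_\tau\rho)=0 .$$
A closed real form annihilated by $\partial_\tau$ is the pull-back by $\pi$ of its
restriction to $\tau=0$. Hence $F^*\omega+i\ddbar\rho=\pi^*\omega$.

Now consider the biholomorphism $G(x,\tau):=(F_\tau(x),\tau)$, and the bounded $C^1$ function
$W:=\Phi\circ G-\rho$ on $X\times\Sigma$. We have
$$G^*\cG=F^*\omega+i\ddbar(\Phi\circ G)=\pi^*\omega+i\ddbar W,$$
so $W$ is a solution. Moreover
$$\partial_\tau W(x,\tau)=\big(\tfrac12\dot\vp_t+V\vp_t-\tfrac12u\big)(F_\tau(x)).$$
The function in parentheses is continuous on the compact set $X\times[0,1]$. It vanishes at
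$t=0$, because $\vp_0=0$ and $\dot\vp_0=u$. So Lemma \ref{continuation} applies, and
$W\equiv W(\cdot,0)=0$.

It follows that $\Phi=\rho\circ G^{-1}$ is smooth and that $G^*\cG=\pi^*\omega$.
Thus the kernel of $\cG$ is spanned by $G_*\partial_\tau=\partial_\tau+V$.
Restricting to $\tau=t$ gives $F_t^*\omega_{\vp_t}=\omega$, and so $\omega_{\vp_t}$ is cscK.
\end{proof}

\section{Remarks}\label{remarks}

By \eqref{slopeM}, every cscK potential minimizes $\cM$ on $\cH$. Section \ref{proof}
therefore shows, without the Appendix, that two cscK metrics in $[\omega]$ differ by the
time-one map of a holomorphic gradient field. This recovers the uniqueness theorem for cscK
metrics of \cite{BB}.

For a smooth solution with non-degenerate fibers, $\partial_\tau W$ is holomorphic along the
leaves of the Monge--Amp\`ere foliation \cite{BK}. Uniqueness for the Cauchy problem among
sufficiently regular solutions is a theorem of Rubinstein--Zelditch \cite{RZ}.
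In our situation no foliation is available beforehand. Lemma \ref{continuation} instead
runs the proof of Hadamard's three lines theorem through the comparison principle.
The device of comparing a solution with its composition with a holomorphic map near the
identity goes back at least to the second order estimate in \cite{BT}.

Minimality enters Proposition \ref{velocity} through the equation $R_0=\underline R$ and
the inequality $\cM(\vp_1)\le\cM(\ep v)$. Our argument does not address the more general
question in \cite{Li}, where $\cM$ is only assumed to be linear along $\cG$.

\section{Appendix}

The proof below follows He--Zeng \cite{HZ}, and its last step uses an observation of
Y.~Wang \cite{Wa}. We take from \cite{GT} the $L^p$, De Giorgi--Nash and Schauder
estimates for linear equations. We also use the Evans--Krylov--Caffarelli theorem
\cite[Theorems 6.6 and 8.1]{CC}: a viscosity solution of $P(D^2\phi)=g$, with $P$ concave and
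uniformly elliptic and $g$ H\"older continuous, is locally $C^{2,\beta}$ for some $\beta>0$.

\begin{prop}[He--Zeng]\label{smooth}
A non-degenerate $C^{1,1}$ energy minimizer $\vp$ belongs to $\cH$.
\end{prop}

\begin{proof}
\emph{Step 1: the weak equation.}
The upper bound on $\omega_\vp$ and the lower bound on $f_\vp$ make $\omega_\vp$ uniformly
equivalent to $\omega$. Also $\vp\in W^{2,p}$ for all $p<\infty$, so $\vp\in C^1$.
Mollify $\vp$ in charts and patch with a partition of unity. Since $\vp\in C^1$, the
terms in the complex Hessian that contain derivatives of the partition have a sum tending
uniformly to $0$. We obtain $\psi_j\in\cH$ converging uniformly to $\vp$, such that
$\omega_j:=\omega_{\psi_j}$ satisfies
$$C^{-1}\omega\le\omega_j\le C\omega,\qquad \omega_j\to\omega_\vp\ \text{ almost everywhere}.$$
For smooth $v$ and small $|\ep|$, dominated convergence gives
$$\cM(\vp+\ep v)=\lim_j\cM(\psi_j+\ep v)\ge\cM(\vp).$$
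So the derivative at $\ep=0$ vanishes. With $\Delta_\vp:=\tr_{\omega_\vp}i\ddbar$ and
$h_\vp:=\tr_{\omega_\vp}\Ric\omega-\underline R$, this reads
\begin{equation}\label{EL}
\int_X\log f_\vp\,(\Delta_\vp v)\,\omega_\vp^n=\int_Xv\,h_\vp\,\omega_\vp^n,
\qquad v\in C^\infty(X).
\end{equation}

\emph{Step 2: $\log f_\vp$ lies in $W^{1,2}\cap C^\alpha$ for some $\alpha>0$.}
Write $\Delta_j$ and $h_j$ for $\Delta_{\psi_j}$ and $h_{\psi_j}$. The $h_j$ are uniformly
bounded, and $\int_Xh_j\omega_j^n=0$. Given a smooth $\eta$ with $\int_X\eta\,\omega^n=0$,
let $q_j$ and $v_j$ be the smooth solutions of
$$\Delta_jq_j=h_j,\qquad(\Delta_jv_j)\,\omega_j^n=\eta\,\omega^n,\qquad
\int_Xq_j\,\omega^n=\int_Xv_j\,\omega^n=0 .$$
These equations are in divergence form and uniformly elliptic, independently of $j$.
So $q_j$ and $v_j$ are bounded in $W^{1,2}$, and $q_j$ is bounded in some $C^\alpha$ by the
De Giorgi--Nash estimate. Along a subsequence, $q_j$ converges uniformly to some
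$q\in W^{1,2}\cap C^\alpha$, which does not depend on $\eta$.

Stokes' theorem gives $\int_X(i\ddbar v_j)^2\wedge\omega_j^{n-2}=0$, that is,
$$\int_X|i\ddbar v_j|^2_{\omega_j}\,\omega_j^n=\int_X(\Delta_jv_j)^2\,\omega_j^n$$
(for $n=1$ the last identity is trivial). Hence $i\ddbar v_j$ is bounded in $L^2$.
Take $v=v_j$ in \eqref{EL}. Since $\omega_j^k\to\omega_\vp^k$ in $L^2$ for every $k$, and
$\log f_\vp$ is bounded, we may replace $(\Delta_\vp v_j)\omega_\vp^n$ by
$(\Delta_jv_j)\omega_j^n$, and $h_\vp\omega_\vp^n$ by $h_j\omega_j^n$, with errors tending
to $0$. Thus
$$\int_X\log f_\vp\;\eta\,\omega^n=\lim_j\int_Xv_j(\Delta_jq_j)\,\omega_j^n
=\lim_j\int_Xq_j\,\eta\,\omega^n=\int_Xq\,\eta\,\omega^n .$$
As $\eta$ is arbitrary, $\log f_\vp-q$ is constant.

\emph{Step 3: higher regularity.}
A local potential $\phi$ of $\omega_\vp$ now satisfies $\det(\phi_{j\bar k})^{1/n}=g$
almost everywhere, with $g\in C^\alpha$ positive. The eigenvalues of $(\phi_{j\bar k})$ stay
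in a compact subset of $(0,\infty)$. For $\Lambda$ large, the arithmetic-geometric mean
inequality therefore turns the equation into
$$\min_B\tfrac1n\tr\big(B\,(\phi_{j\bar k})\big)=g,$$
where $B$ runs over Hermitian matrices with $\det B=1$ and $\Lambda^{-1}\le B\le\Lambda$.
The left side is a concave, uniformly elliptic function of the real Hessian.
Since $\phi\in W^{2,p}$ for all $p<\infty$, it is a viscosity solution by Bony's maximum
principle. So $\vp\in C^{2,\beta}$.

By Step 2 we can integrate by parts once in \eqref{EL}. Thus $\log f_\vp$ is a weak
$W^{1,2}$ solution of the divergence form equation $\Delta_\vp\log f_\vp=h_\vp$.
If $\vp\in C^{k+2,\beta}$ with $k\ge0$, Schauder theory for this equation gives
$f_\vp\in C^{k+1,\beta}$. Schauder theory for difference quotients of the Monge--Amp\`ere
equation then gives $\vp\in C^{k+3,\beta}$. By induction $\vp$ is smooth.
\end{proof}

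\begin{thebibliography}{99}

\bibitem{BK} E. Bedford and M. Kalka,
\emph{Foliations and complex Monge--Amp\`ere equations},
Comm. Pure Appl. Math. 30 (1977), 543--571.

\bibitem{BT} E. Bedford and B. A. Taylor,
\emph{The Dirichlet problem for a complex Monge--Amp\`ere equation},
Invent. Math. 37 (1976), 1--44.

\bibitem{Ber} R. J. Berman,
\emph{On the strict convexity of the K-energy},
Pure Appl. Math. Q. 15 (2019), 983--999.

\bibitem{BB} R. J. Berman and B. Berndtsson,
\emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal
metrics}, J. Amer. Math. Soc. 30 (2017), 1165--1196.

\bibitem{BB2} R. J. Berman and B. Berndtsson,
\emph{Convexity of the K-energy and uniqueness of extremal metrics -- an expository
introduction}, arXiv:2511.03544.

\bibitem{Bo} B. Berndtsson,
\emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in
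K\"ahler geometry}, Invent. Math. 200 (2015), 149--200.

\bibitem{Bl} Z. B\l ocki,
\emph{On geodesics in the space of K\"ahler metrics},
in Advances in Geometric Analysis, Adv. Lect. Math. 21, International Press, 2012.

\bibitem{CC} L. Caffarelli and X. Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{Ch} X. X. Chen,
\emph{The space of K\"ahler metrics}, J. Differential Geom. 56 (2000), 189--234.

\bibitem{CFH} X. X. Chen, M. Feldman and J. Hu,
\emph{Geodesic convexity of small neighborhood in the space of K\"ahler potentials},
J. Funct. Anal. 279 (2020).

\bibitem{CLP} X. X. Chen, L. Li and M. P\u aun,
\emph{Approximation of weak geodesics and subharmonicity of Mabuchi energy},
Ann. Fac. Sci. Toulouse Math. (6) 25 (2016), 935--957.

\bibitem{CPZ} X. X. Chen, M. P\u aun and Y. Zeng,
\emph{On deformation of extremal metrics}, arXiv:1506.01290.

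\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HZ} W. He and Y. Zeng,
\emph{Constant scalar curvature equation and regularity of its weak solution},
Comm. Pure Appl. Math. 72 (2019), 422--448; arXiv:1705.01236.

\bibitem{Li} L. Li,
\emph{Strict convexity of the Mabuchi functional for energy minimizers},
Ann. Fac. Sci. Toulouse Math. (6) 31 (2022), 1303--1321; arXiv:1711.09717.

\bibitem{Li2} L. Li,
\emph{Approximation of weak geodesics and subharmonicity of Mabuchi energy, II:
$\ep$-geodesics}, arXiv:2102.05277.

\bibitem{Ma} T. Mabuchi,
\emph{Some symplectic geometry on compact K\"ahler manifolds, I},
Osaka J. Math. 24 (1987), 227--252.

\bibitem{RZ} Y. A. Rubinstein and S. Zelditch,
\emph{The Cauchy problem for the homogeneous Monge--Amp\`ere equation, III. Lifespan},
arXiv:1205.4793.

\bibitem{Sz} G. Sz\'ekelyhidi,
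\emph{An Introduction to Extremal K\"ahler Metrics},
Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\bibitem{Wa} Y. Wang,
\emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations},
Math. Res. Lett. 19 (2012), 939--946; arXiv:1111.0902.

\end{thebibliography}

\end{document}
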